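\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\Pp}{\mathfrak P}
\newcommand{\m}{\mathfrak m}
\newcommand{\ia}{\mathfrak a}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Extracting divisors with a bounded number of higher Nash blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every exceptional divisor of positive geometric genus over a complex variety of dimension $d$ is extracted by $2d-2$ successive higher Nash blowups of sufficiently large orders. No assumption is made on the singularities. For surfaces, two steps extract all irrational exceptional curves. We also show that for toric surfaces, and more generally for minimal singularities, one normalized higher Nash blowup of explicit order dominates the minimal resolution.
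\end{abstract}

\section*{Introduction}

Two proposals for resolving singularities by Nash blowups have been refuted in recent years. The first was to iterate the usual Nash blowup. Combined with normalization this works for surfaces \cite{Hi,Sp}, but it fails in dimension four and higher \cite{CDLL}. The second, due to T. Yasuda, was to perform a single Nash blowup of high order. This works for curves and products of curves \cite{Y1,Y2}, but it fails for the $A_3$-singularity \cite{T}. Much of what is known about the geometry of higher Nash blowups comes from the toric case, where they have a combinatorial description \cite{ChDG}.

The idea behind Yasuda's proposal is that raising the order should make up for taking few steps. One can test it on the divisors that every resolution must contain. E. Ch\'avez-Mart\'inez proved that the normalized Nash blowup of order $n$ of the $A_n$-singularity contains all of them \cite{Ch}. The corresponding problem for F-blowups is studied in \cite{CDY}.

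In this paper we confirm the idea for a large class of divisors over arbitrary varieties. Let $X$ be a complex variety of dimension $d$. We prove that every divisor over $X$ of positive geometric genus appears on
$$\Nash_{n_{2d-2}}(\cdots\Nash_{n_2}(\Nash_{n_1}(X))\cdots),$$
provided that each order is large enough in terms of $X$ and the previous orders (theorem \ref{main} and corollary \ref{bounded}). The number of steps depends only on the dimension. For surfaces, two steps leave only singularities whose exceptional curves are all rational. The result may be compared with a theorem of M. Lejeune-Jalabert and A. Reguera on Nash's other construction: the arc space detects every non-uniruled exceptional divisor \cite{LR}.

The proof does not compute any higher Nash blowup. By the ``volume equals multiplicity'' theorem \cite{LM,Cu}, a limit of infinitesimal neighborhoods of high order is very nearly a complete intersection. Abel's theorem, in the form given by P. Griffiths \cite{Gr}, forces the few residual points of this complete intersection to move very fast. This requires many functions of small valuation on $\Nash_n(X)$, and a second blowup detects them. The use of holomorphic forms to constrain zero-cycles goes back to D. Mumford \cite{Mu}, and our final estimate is modeled on the Castelnuovo--Severi inequality.

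This method says nothing about divisors of geometric genus zero, and we do not claim that $2d-2$ is optimal. For some rational curves we give a separate argument. It extends the theorem of \cite{Ch} to all rational surface singularities with reduced fundamental cycle, and so to all normal toric surfaces (theorem \ref{minimal}).

Section 1 describes the higher Nash blowup along a divisor. Section 2 contains the main estimate, and section 3 deduces the bound on the number of steps. Section 4 treats minimal singularities.
\\
\\
\noindent\textbf{Convention: }Varieties are irreducible and defined over $\C$. Unadorned tensor products are over $\C$. A modification is a proper birational morphism. We write $e(I;R)$ for the multiplicity of the ideal generated by $I$ in a local ring $R$.

\section{Higher Nash blowup along a divisor}

\subsection{Limits of infinitesimal neighborhoods}

\begin{defi}\cite{Y1}
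Let $X$ be a variety of dimension $d$. For $x\in X$, let $x^{(n)}$ be the subscheme defined by $\m_x^{n+1}$. The \textit{Nash blowup of order} $n$, denoted $\Nash_n(X)$, is the closure of $\{(x,[x^{(n)}])\mid x\mbox{ non-singular}\}$ in $X\times\mathrm{Hilb}(X)$.
\end{defi}

A \textit{divisor over} $X$ is a prime divisor $E$ on a smooth modification of $X$; we identify it with its valuation $v$. Its \textit{geometric genus} $p_g(E)$ is the dimension of the space of holomorphic $(d-1)$-forms on a smooth projective variety birational to $E$. We say that $E$ \textit{appears} on a modification $X'$ of $X$ if its center on $X'$ has dimension $d-1$. Equivalently, $E$ is a prime divisor on the normalization of $X'$.

\begin{nota}\label{not}
We fix a divisor $E$ over $X$.
\begin{itemize}
\item $F$ is the function field of $X$ and $\Oo_v\subset F$ is the valuation ring of $v$. It has uniformizer $t$, residue field $\kappa$ and completion $\Oo$.
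\item $y_1,\ldots,y_{d-1}\in\Oo_v$ have algebraically independent residues. We identify $\kappa$ with the algebraic closure of $\C(y)$ in $\Oo$, so that $\Oo=\kappa[[t]]$.
\item $\partial_1,\ldots,\partial_d$ are the partial derivatives with respect to $y_1,\ldots,y_{d-1},t$. They act on $\Oo$.
\item A \textit{model} is a finitely generated $\C$-algebra $A\subset\Oo_v$ with fraction field $F$. We put $\ia_b(A):=\{f\in A\mid v(f)\geq b\}$. We call $A$ \textit{punctual} if $\ia_1(A)$ is a maximal ideal.
\end{itemize}
\end{nota}

Let $A$ be a model. We view $\Oo\otimes A$ as a ring of functions on $\Spec A$ with coefficients in $\Oo$. The inclusion $A\subset\Oo$ defines an $\Oo$-point $p$, which is a non-singular point of the generic fiber. For $f\in A$ we write $f$ for $1\otimes f$ and $f(p)$ for $f\otimes1$. For $\Phi=\sum\lambda_j\otimes f_j$, put $\partial^{\alpha}\Phi(p):=\sum\lambda_j\partial^{\alpha}f_j\in\Oo$. Define
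$$\Pp_n=\Pp_n(A):=\{\Phi\in\Oo\otimes A\mid\partial^{\alpha}\Phi(p)=0\mbox{ for }|\alpha|<n\},$$
and let $I_n\subset\kappa\otimes A$ be the reduction of $\Pp_n$ modulo $t$. For curves these ideals are used in \cite{Y1}. By the Leibniz rule, $\Pp_m\Pp_n\subset\Pp_{m+n}$.

\begin{defi}
Let $A\subset A'$ be models. We say that $\Pp_n(A)$ is \textit{defined over} $A'$ if it is generated by elements of $A'\otimes A$.
\end{defi}

\begin{lem}\label{basic}
Let $A$ be a model.
\begin{itemize}
\item[(i)] $V_n:=(\Oo\otimes A)/\Pp_n$ is a free $\Oo$-module of rank $\binom{n+d-1}{d}$.
\item[(ii)] For each $n$ there exists $b$ with the following property: if $v(\partial^{\alpha}\Phi(p))\geq b$ for all $|\alpha|<n$, then the reduction of $\Phi$ belongs to $I_n$.
\item[(iii)] If $A'\supset A$ is a model and $\Spec A'\to\Spec A$ factors through the Nash blowup of order $n$, then $\Pp_{n+1}$ is defined over $A'$.
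\item[(iv)] If $\Pp_n$ is defined over a punctual model, then $I_n=\kappa\otimes I$ for an ideal $I\subset A$.
\end{itemize}
\end{lem}
\begin{proof}
The map $\Phi\mapsto(\partial^{\alpha}\Phi(p))_{|\alpha|<n}$ embeds $V_n$ in a free module of rank $\binom{n+d-1}{d}$. It becomes surjective after inverting $t$, since it is then the Taylor expansion at a non-singular point. This proves (i). It also shows that every vector of large enough valuation lies in $tV_n$, which is (ii).

In (iii), the universal subscheme gives an ideal $\J\subset A'\otimes A$ whose quotient is flat over $A'$. The ideals $\J(\Oo\otimes A)$ and $\Pp_{n+1}$ agree after inverting $t$, and both have torsion-free quotients. Hence they are equal. Finally, (iv) holds because the elements of a punctual model have residues in $\C$.
\end{proof}

\subsection{The volume of a divisor}

We use the following result several times. A graded family is a sequence of ideals such that $J_mJ_n\subset J_{m+n}$.

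\begin{teo}\cite[Theorem 6.5]{Cu}\label{volmult}
Let $R$ be a Noetherian local ring of dimension $d$ with reduced completion, and let $(J_n)$ be a graded family of ideals of finite colength. Then the following limits exist and are equal:
$$\lim_{n\to\infty}\frac{d!\,\length(R/J_n)}{n^d}=\lim_{n\to\infty}\frac{e(J_n;R)}{n^d}.$$
\end{teo}

For a punctual model $A$, we denote by $\vol(A)$ this limit for the family $(\ia_b(A))$.

\begin{lem}\label{second step}
Let $A$ be a punctual model with $\vol(A)>1$. For $m\gg0$, the ideal $\Pp_m(A)$ is not defined over any punctual model.
\end{lem}
\begin{proof}
Suppose that it is, and write $I_m=\kappa\otimes I$. For $f\in I$ there exists $\Psi$ such that $f+t\Psi\in\Pp_m$. Thus $\partial_d^jf\in t\Oo$ for all $j<m$, which gives $v(f)\geq m$. It follows that
$$\dim A/\ia_m(A)\leq\dim A/I=\binom{m+d-1}{d}.$$
Since $\vol(A)>1$, this is false for $m\gg0$.
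\end{proof}

\section{Growth of the volume under higher Nash blowups}

This section is devoted to the following estimate.

\begin{teo}\label{growth}
Suppose that $d\geq2$ and $p_g(E)>0$. Let $A$ be a punctual model and $M>0$. There exists $n_0$ such that, if $n\geq n_0$ and $\Pp_n(A)$ is defined over a punctual model $A'$, then $\vol(A')>M$.
\end{teo}

\subsection{Small points}

Let $\F$ be an algebraic closure of $\Oo[1/t]$, with the unique extension of $v$. Let $B$ be a punctual model. A \textit{small point} of $B$ is a $\C$-algebra homomorphism $q:B\to\F$, $f\mapsto f(q)$, such that $v(f(q))>0$ for all $f\in\ia_1(B)$. Let $R_B$ be the completion of $\Oo\otimes B$ at the maximal ideal $(t,\ia_1(B))$. It is reduced and equidimensional of dimension $d+1$.

\begin{lem}\label{count}
Let $\Theta=(\Theta_1,\ldots,\Theta_d)$ be elements of $\Oo\otimes B$ forming a system of parameters of $R_B/(t)$. Then $\Theta$ has finitely many small zeros $q$, and their multiplicities $\mu(q)\geq1$ satisfy
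$$\sum_q\mu(q)=e(\Theta;R_B/(t)).$$
If $0\neq g\in\ia_1(B)$ and $\Theta$ is also a system of parameters of $R_B/(g)$, then
$$\sum_q\mu(q)\,v(g(q))=e(\Theta;R_B/(g)).$$
\end{lem}
\begin{proof}
For each minimal prime $\q$ of $(\Theta)$, the ring $R_B/\q$ is finite and free over $\Oo$. The small zeros are the $\Oo$-embeddings of these rings in $\F$, and $\mu(q)=e(\Theta;(R_B)_{\q})$. For $f=t$ or $f=g$, the associativity formula for multiplicities gives
$$e(\Theta;R_B/(f))=e(\Theta,f;R_B)=\sum_{\q}e(\Theta;(R_B)_{\q})\length\big(R_B/(\q,f)\big).$$
The last length is the valuation of the norm of $f$ from $R_B/\q$ to $\Oo$. This is the sum of $v(f(q))$ over the embeddings of $R_B/\q$.
\end{proof}

For the rest of this section we assume the hypotheses of theorem \ref{growth}.

\begin{nota}\label{data}
Let $X=\Spec A$, let $\m=\ia_1(A)$ and let $x\in X$ be the corresponding point. The following choices do not depend on $n$ or $A'$.
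\begin{itemize}
\item $h_1,\ldots,h_s\in\m$ generate the algebra $A$, and $g$ is a general linear combination of them. By Bertini's theorem, $A/(g)$ is generically reduced.
\item $Y\to X$ is a projective resolution on which $E$ is a smooth divisor. It is an isomorphism over a dense open set $X^{\circ}\subset X\setminus\{x\}$.
\item $\eta\neq0$ is a holomorphic $(d-1)$-form on the projective variety $E$. Since $X$ is affine, $H^1(Y,K_Y)=0$ by \cite{GR}. Hence $\eta$ is the residue of some $\omega\in H^0(Y,K_Y+E)$.
\item $Y_0=\Spec\C[t,u_1,\ldots,u_l]$ is an open subset of $Y$ meeting $E$, on which $E$ is defined by $t$.
\item $C$ is a positive integer. A small point $q$ of $A$ is called \textit{close} if $v(h_i(q)-h_i(p))>C$ for all $i$.
\end{itemize}
The functions $t,u_j$ are quotients of polynomials in the $h_i$. We can therefore take $C$ so large that they are defined at every close point $q$ and satisfy
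\begin{equation}\label{close}
v(t(q)-t)>1,\qquad v(u_j(q)-u_j)>0.
\end{equation}
\end{nota}

\subsection{Approximation by complete intersections}

\begin{lem}\label{almost}
Let $\delta>0$. For $n\gg0$,
$$e(\Pp_n;R_A/(t))\leq(1+\delta)n^d,\qquad e(\Pp_n;R_A/(g))\leq(1+\delta)v(g)n^d.$$
\end{lem}
\begin{proof}
The length of $V_n/tV_n$ is $\binom{n+d-1}{d}$. Since $g-g(p)$ is nilpotent on the free module $V_n$, the length of $V_n/gV_n$ is $v(g)\binom{n+d-1}{d}$. The complete rings $R_A/(t)$ and $R_A/(g)$ have dimension $d$ and are generically reduced. Passing to their reductions preserves multiplicities and does not increase colengths. Now apply theorem \ref{volmult}.
\end{proof}

Fix $0<\delta<\frac{1}{2s}$ and $n$ as in the lemma. Suppose that $\Pp_n$ is defined over a punctual model $A'$. Put $\m':=\ia_1(A')$ and $\J:=\Pp_n\cap(A'\otimes A)$. For $k\geq1$ let
$$L:=kn,\qquad \ia:=\ia_{2CL}(A').$$
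Let $\Phi_1,\ldots,\Phi_d$ be general $\C$-linear combinations of a finite set of generators of $\J^k$. Let $c_1,\ldots,c_d$ be general $\C$-linear combinations of a finite set of generators of $\ia$. Define
$$\Theta_i:=\Phi_i-c_i\otimes1\in A'\otimes A.$$
These are general combinations of generators of the ideal $\J^k+\ia\otimes A$.

\begin{lem}\label{general}
The following statements hold.
\begin{itemize}
\item[(i)] $N:=e(\Phi;R_A/(t))=e(\Theta;R_A/(t))\leq(1+\delta)L^d$.
\item[(ii)] $e(\Theta;R_A/(g))\leq(1+\delta)v(g)L^d$.
\item[(iii)] The images of the $\Theta_i$ in $A'\otimes A/\m=A'$ form a system of parameters of $A'_{\m'}$, of multiplicity at most $e(\ia;A'_{\m'})$.
\item[(iv)] At the point $p$ of the generic fiber, the $\Phi_i$ generate a reduction of the $L$-th power of the maximal ideal. In particular, $N\geq L^d$.
\item[(v)] The zeros of $\Phi$ and of $\Theta$ in $X(\F)$ lie in $X^{\circ}$, and those of $\Theta$ are simple. In particular, $\Theta$ has exactly $N$ small zeros.
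\end{itemize}
\end{lem}
\begin{proof}
In a local ring of dimension $d$ with infinite residue field, $d$ general combinations of generators of an ideal of finite colength generate a reduction of it, and so have the same multiplicity \cite[Chapters 8 and 11]{HS}. The coefficients can be taken in $\C$, because complex points are Zariski dense in an affine space over any extension of $\C$. Together with lemma \ref{almost}, this gives (i)--(iv). On $X(\F)$ the ideal $\J^k$ vanishes only at $p$, and $\J^k+\ia\otimes A$ vanishes nowhere. Thus (v) follows from Bertini's theorem. The last assertions of (iv) and (v) come from lemma \ref{count}.
\end{proof}

The perturbation by the $c_i$ is needed for (iii). The next lemma shows that it leaves most of the zeros near $p$.

\begin{lem}\label{cluster}
The number $N_0$ of close zeros of $\Theta$ satisfies $N_0\geq(1-2s\delta)L^d$.
\end{lem}
\begin{proof}
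The map $\Oo[[Z_1,\ldots,Z_d]]\to R_A$, $Z_i\mapsto\Phi_i$, is finite of rank $N$. Fix $i$ and let $h:=h_i-h_i(p)$. Let
$$P(Z,T)=T^N+a_1(Z)T^{N-1}+\cdots+a_N(Z)$$
be the characteristic polynomial of $h$. Its coefficients lie in $\Oo[[Z]]$, because this ring is normal. By lemma \ref{general} (v), $R_A$ is regular, hence flat over $\Oo[[Z]]$, at all primes lying over $(Z)$ or over $(Z-c)$. In particular, the roots of $P(c,T)$ are the values of $h$ at the small zeros of $\Theta$.

Let $\rho:=N-L^d$. We claim that $a_j$ has order at least $(j-\rho)/L$ in $Z$. Localize and complete $\Oo[[Z]]$ at the prime $(Z)$. Then $R_A$ becomes the product of the complete local rings at the zeros of $\Phi$. By lemma \ref{general} (iv), the factor at $p$ has rank $L^d$, and in it $h^L$ is integral over the ideal $(Z)$. Hence, for an extension of the $Z$-adic order, at least $L^d$ roots of $P$ have order at least $1/L$. The other $\rho$ roots have non-negative order. This proves the claim.

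Since $a_j$ has coefficients in $\Oo$ and all the $c_i$ have valuation at least $2CL$, we obtain
$$v(a_j(c))\geq2C(j-\rho).$$
Suppose that exactly $j$ roots of $P(c,T)$ have valuation at most $C$. Then $v(a_j(c))$ is the sum of their valuations, so it is at most $jC$. Therefore $j\leq2\rho$. Letting $i$ vary, at most $2s\rho\leq2s\delta L^d$ of the $N$ small zeros are not close.
\end{proof}

\subsection{Abel's theorem and the residual points}

The zeros of $\Theta$ are algebraic over $F$. Let $F'\subset\F$ be a finite extension of $F$ containing their coordinates. The restriction of $v$ to $F'$ is proportional to the valuation of a smooth divisor $E'$ on a smooth projective variety $Y'$ with function field $F'$. The inclusion $F\subset F'$ induces a generically finite map $\alpha:E'\dashrightarrow E$.

Each small zero $q$ of $\Theta$ is a rational map $Y'\dashrightarrow Y$. It is defined at the generic point of $E'$, since $Y$ is proper over $X$. We call $q$ \textit{dominant} if it maps $E'$ dominantly to $E$. In that case it induces a generically finite map $\beta_q:E'\dashrightarrow E$, and there is a rational number $\lambda_q>0$ such that
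$$v(f(q))=\lambda_q\,v(f)\quad\mbox{for all }f\in F.$$
By (\ref{close}), a close zero is dominant, with $\lambda_q=1$ and $\beta_q=\alpha$.

\begin{lem}\label{abel}
$\sum_{q}\lambda_q\,\beta_q^*\eta=0$, where the sum runs over the dominant zeros of $\Theta$.
\end{lem}
\begin{proof}
\noindent\textit{Step I: }We show that the sum of the forms $q^*\omega$, over all small zeros, has no pole along $E'$.

Write $\Theta_i=\sum_{\nu\geq0}\gamma_{i\nu}\otimes f_{\nu}$, with $f_0=1$ and $f_{\nu}\in\m$ for $\nu>0$. Let $S$ be the affine space with coordinates $\xi_{i\nu}$, and let $\xi^0\in S$ be given by the residues of the $\gamma_{i\nu}\in A'$. Consider
$$W:=\Big\{(\xi,z)\in S\times X\ \Big|\ \sum_{\nu}\xi_{i\nu}f_{\nu}(z)=0,\ i=1,\ldots,d\Big\}.$$
Solving for the $\xi_{i0}$ shows that $W$ is the product of $X$ with an affine space. The map of analytic germs $(W,(\xi^0,x))\to(S,\xi^0)$ is finite of degree $N$.

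Since $E$ maps to a point and $d\geq2$, the pull-back of $\omega$ to the normalization of $W$ is holomorphic outside a subset of codimension two. Its trace $\tau$ is then a holomorphic $d$-form near $\xi^0$ (see \cite{Gr}). Indeed, over a general point of the branch divisor the map has the form $(w_1,w_2,\ldots)\mapsto(w_1^r,w_2,\ldots)$, for which traces of holomorphic forms are holomorphic, and Hartogs' theorem applies to the remaining points.

Near a general point of $E'$, the functions $\gamma_{i\nu}$ define a holomorphic map $\gamma$ to $S$ sending $E'$ to $\xi^0$. The small zeros give $N$ holomorphic liftings of $\gamma$ to $W$, all sending $E'$ to $(\xi^0,x)$. They are generically distinct and simple, so they account for all the sheets. Thus $\sum_qq^*\omega=\gamma^*\tau$ is holomorphic there.
\\

\noindent\textit{Step II: }We take residues along $E'$. If $q$ does not map $E'$ into $E$, then $q^*\omega$ has no pole along $E'$. If it does, the pole is at most simple. The residue is then the pull-back of $\eta$ to $E'$, multiplied by the order of $q^*E$ along $E'$. This pull-back is zero unless $q$ is dominant. For dominant $q$ the order is $\lambda_q$ times the ramification index of $F'$ over $F$. The lemma follows from Step I.
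\end{proof}

\begin{lem}\label{two sums}
Summing over the dominant zeros of $\Theta$,
$$\sum_q\lambda_q\leq(1+\delta)L^d,\qquad\sum_q\lambda_q\frac{\deg\beta_q}{\deg\alpha}\leq e(\ia;A'_{\m'}).$$
\end{lem}
\begin{proof}
We have $v(g(q))>0$ for every small zero, and $v(g(q))=\lambda_qv(g)$ for the dominant ones. The first inequality follows from lemmas \ref{count} and \ref{general} (ii).

For the second one we exchange the two factors of $A'\otimes A$. A dominant zero determines a prime ideal $\q\supset(\Theta)$ of $A'\otimes A$, and a valuation ring $w$ of the fraction field $F_{\q}$ of the quotient. The field $F_{\q}$ is a finite extension of $F$ in two ways, through $A'$ and through $A$. Let $(e_1,f_1)$ and $(e_2,f_2)$ be the ramification index and residue degree of $w$ for these two extensions. Exactly $e_1f_1$ zeros give the pair $(\q,w)$. For each of them $\lambda_q=e_2/e_1$ and $\deg\beta_q/\deg\alpha=f_2/f_1$. Hence the sum to be estimated is $\sum_{(\q,w)}e_2f_2$.

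Now $e_2f_2$ is the number of embeddings $F_{\q}\to\F$ that induce $w$ and restrict to the inclusion on the factor $A$. The restriction of such an embedding to the factor $A'$ is a small point of $A'$, and it determines $\q$ and the embedding. This point is a zero of $\Theta$, regarded as a system in $A\otimes A'\subset\Oo\otimes A'$. By lemma \ref{count} for $B=A'$ and lemma \ref{general} (iii), there are at most $e(\ia;A'_{\m'})$ such zeros.
\end{proof}

\begin{proof}[Proof of theorem \ref{growth}]
Let $\mathcal R$ be the set of dominant zeros that are not close. By lemma \ref{abel},
$$N_0\,\alpha^*\eta=-\sum_{q\in\mathcal R}\lambda_q\,\beta_q^*\eta.$$
Consider the norm $\|\theta\|^2=|\int\theta\wedge\bar{\theta}|$ on holomorphic forms of top degree. Pull-back by a generically finite map multiplies $\|\theta\|^2$ by the degree. The triangle and Cauchy--Schwarz inequalities give
$$N_0^2\leq\Big(\sum_{q\in\mathcal R}\lambda_q\sqrt{\frac{\deg\beta_q}{\deg\alpha}}\Big)^2\leq\Big(\sum_{q\in\mathcal R}\lambda_q\Big)\Big(\sum_{q\in\mathcal R}\lambda_q\frac{\deg\beta_q}{\deg\alpha}\Big).$$
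By lemmas \ref{cluster} and \ref{two sums}, the first factor on the right is at most $(1+\delta)L^d-N_0\leq(2s+1)\delta L^d$, and the second is at most $e(\ia;A'_{\m'})$. Thus
$$\frac{e(\ia_{2CL}(A');A'_{\m'})}{L^d}\geq\frac{(1-2s\delta)^2}{(2s+1)\delta}.$$
Keep $n$ and $A'$ fixed and let $k\to\infty$. Theorem \ref{volmult} gives
$$\vol(A')\geq\frac{(1-2s\delta)^2}{(2s+1)(2C)^d\,\delta}.$$
The constants $s$ and $C$ depend only on $A$ and $E$. It remains to choose $\delta$ so that the right side exceeds $M$, and then $n_0$ by lemma \ref{almost}.
\end{proof}

\section{A bound on the number of steps}

So far the center of $E$ has been a point. In this section we reduce the general case to that one and prove the main theorem.

\subsection{Passing to a geometric generic fiber}

Let $A$ be a model on which the center of $E$ has dimension $k\leq d-2$. In notation \ref{not} we can choose $y_1,\ldots,y_k\in A$. Let $K_1$ be the algebraic closure of $\C(y_1,\ldots,y_k)$ in $\kappa$, and let $K$ be an algebraic closure of $K_1$. Then $\tilde{\kappa}:=\kappa\otimes_{K_1}K$ is a field. Put $\tilde{\Oo}:=\tilde{\kappa}[[t]]$. For a model $B\supset A$, let $\tilde B$ be the $K$-subalgebra of $\tilde{\Oo}$ generated by $B$.

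The fraction field of $\tilde B$ has transcendence degree $d-k$ over $K$. The $t$-adic order is a divisorial valuation of this field, with residue field $\tilde{\kappa}$ and completed valuation ring $\tilde{\Oo}$. Call $\tilde E$ the corresponding divisor. As an abstract field $K$ is isomorphic to $\C$. Hence the previous sections apply to $\tilde E$ and to the models $\tilde B$, with the derivations $\partial_{k+1},\ldots,\partial_d$.

\begin{lem}\label{fiber}
Let $A\subset B\subset B'$ be models.
\begin{itemize}
\item[(i)] If $p_g(E)>0$ then $p_g(\tilde E)>0$.
\item[(ii)] $\tilde B$ is punctual if and only if the center of $E$ on $\Spec B$ has dimension $k$.
\item[(iii)] If $\Pp_n(B)$ is defined over $B'$, then $\Pp_n(\tilde B)$ is defined over $\tilde B'$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Take a smooth projective variety birational to $E$ on which $(y_1,\ldots,y_k)$ defines a morphism to $\mathbb P^k$. A non-zero canonical section restricts to a non-zero canonical section of the generic fiber. The base change of this fiber from $K_1$ to $K$ is birational to $\tilde E$.

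(ii) Both conditions say that the residues of the elements of $B$ lie in $K_1$.

(iii) Let $\mathfrak Q\subset\Oo\otimes B$ be the set of $\Phi$ such that $\partial^{\alpha}\Phi(p)=0$ for all derivatives of order less than $n$ involving only $\partial_{k+1},\ldots,\partial_d$. For $i\leq k$ put $\sigma_i:=y_i-y_i(p)$. We claim that $\mathfrak Q\subset\Pp_n(B)+(\sigma)$.

Given $\Phi=\sum_j\lambda_j\otimes f_j\in\mathfrak Q$, define
$$\Phi':=\sum_{\gamma\in\mathbb N^k,\,|\gamma|<n}\frac{\sigma^{\gamma}}{\gamma!}\sum_j\partial^{\gamma}\lambda_j\otimes f_j,$$
where $\partial^{\gamma}$ involves $\partial_1,\ldots,\partial_k$. Clearly $\Phi'\equiv\Phi$ modulo $(\sigma)$. Consider the ring automorphisms $T':=\exp(\sum_{i\leq k}\zeta_i\partial_i)$ and $T'':=\exp(\sum_{i>k}\zeta_i\partial_i)$ of $\Oo[[\zeta_1,\ldots,\zeta_d]]$. The Taylor expansion of $f\in B$ at $p$ is $T'T''f$, and that of $\sigma_i$ is $\zeta_i$. Therefore, modulo $(\zeta)^n$, the expansion of $\Phi'$ is
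$$\sum_j(T'\lambda_j)(T'T''f_j)=T'\Big(\sum_j\lambda_jT''f_j\Big).$$
This lies in $(\zeta)^n$ because $\Phi\in\mathfrak Q$. Thus $\Phi'\in\Pp_n(B)$, proving the claim.

Finally, consider the surjection $\tilde{\Oo}\otimes B\to\tilde{\Oo}\otimes_K\tilde B$. Since $\tilde{\Oo}$ is flat over $\Oo$, the preimage of $\Pp_n(\tilde B)$ is $\tilde{\Oo}\otimes_{\Oo}\mathfrak Q$. The $\sigma_i$ map to zero, so $\Pp_n(\tilde B)$ is generated by the image of $\Pp_n(B)$.
\end{proof}

\subsection{The main theorem and some consequences}

\begin{teo}\label{main}
Let $X$ be a variety of dimension $d$. Let $E$ be a divisor over $X$ with $p_g(E)>0$, whose center on $X$ has dimension $k\leq d-2$. There exists $n_0$ with the following property. For every $n\geq n_0$ there exists $m_0$ such that, for every $m\geq m_0$, the center of $E$ on
$$\Nash_m(\Nash_n(X))$$
has dimension greater than $k$. The same holds if each blowup is followed by normalization.
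\end{teo}
\begin{proof}
Let $\Spec A\subset X$ be an open set meeting the center of $E$. By lemma \ref{fiber}, the model $\tilde A$ is punctual of dimension $d-k\geq2$, and $p_g(\tilde E)>0$. Let $n_0$ be given by theorem \ref{growth} for $\tilde A$ and $M=1$.

Let $n\geq n_0$, and let $X'$ be $\Nash_n(X)$ or its normalization. The dimension of the center cannot decrease under a modification, so we may assume that it is still $k$ on $X'$. Choose an open set $\Spec A'\subset X'$ lying over $\Spec A$ and meeting the center. By lemmas \ref{basic} (iii) and \ref{fiber}, $\Pp_{n+1}(\tilde A)$ is defined over the punctual model $\tilde A'$. Hence $\vol(\tilde A')>1$.

In the same way, choose an open set $\Spec A''\subset\Nash_m(X')$ lying over $\Spec A'$ and meeting the center. Then $\Pp_{m+1}(\tilde A')$ is defined over $\tilde A''$. By lemma \ref{second step}, $\tilde A''$ is not punctual for $m\gg0$. We conclude by lemma \ref{fiber} (ii).
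\end{proof}

\begin{coro}\label{bounded}
Let $X_0$ be a variety of dimension $d\geq2$, and let $X_i$ be $\Nash_{n_i}(X_{i-1})$ or its normalization. If each $n_i$ is large enough in terms of the preceding steps, then every divisor over $X_0$ of positive geometric genus appears on $X_{2d-2}$.
\end{coro}
\begin{proof}
A divisor that does not appear on a given resolution of $X_0$ is birationally ruled \cite{Ab}, so its geometric genus is zero. Hence only finitely many divisors of positive geometric genus fail to appear on $X_0$. Apply theorem \ref{main} to all of them, $d-1$ times.
\end{proof}

\begin{coro}\label{surfaces}
Let $X$ be a surface. For $n\gg0$ and $m$ large in terms of $n$, every exceptional curve of a resolution of $\Nash_m(\Nash_n(X))$ is rational.
\end{coro}
\begin{proof}
This is the case $d=2$ of the previous corollary.
\end{proof}

\section{Higher Nash blowup of minimal singularities}

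In this section $d=2$. We give a criterion for a divisor to appear after one step, and verify it for minimal singularities.

\subsection{Divisors of multiplicity one}

Let $A$ be a punctual model containing an element $z$ with $v(z)=1$. We take $t=z(p)$ and write $\partial=\partial_1$. Let $H_b\subset\kappa$ be the space of coefficients of $t^b$ in the elements of $\ia_b(A)$, so that $H_b\cong\ia_b(A)/\ia_{b+1}(A)$. Multiplication by $z$ shows that $H_{b-1}\subset H_b$.

\begin{pro}\label{jump}
Suppose that $\dim H_b\geq\dim H_{b-1}+2$ for some $b\geq1$. Then $E$ appears on $\Nash_n(\Spec A)$ for every $n\geq\dim H_{b-1}$.
\end{pro}
\begin{proof}
We first construct a basis of $(\kappa\otimes A)/I_{n+1}$. For the $A_n$-singularity, sets of monomials of the same shape are used in \cite{Ch}.
\\

\noindent\textit{Step I: }Choose a basis $\varphi_0,\varphi_1,\ldots$ of $\bigcup_bH_b$ such that each $H_b$ is spanned by an initial segment. Let $b_j$ be the least index with $\varphi_j\in H_{b_j}$, and choose $f_j\in A$ with leading term $\varphi_jt^{b_j}$. The constants of $\partial$ in $\kappa$ are the complex numbers, so the Wronskian of $\varphi_0,\ldots,\varphi_{j-1}$ is not zero. Hence there are unique $\mu_{ji}\in\kappa$ such that
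\begin{equation}\label{wronski}
\partial^l\varphi_j=\sum_{i<j}\mu_{ji}\,\partial^l\varphi_i,\qquad0\leq l<j.
\end{equation}

Let $\Phi\in\kappa\otimes A\subset\Oo\otimes A$, and suppose that the series $\partial^l\Phi(p)$, for $l<j$, have order at least $c\geq b_j$. Since the Wronskian is not zero, we can raise this bound to $c+1$ by subtracting a $\kappa$-linear combination of the $z^{c-b_i}f_i$, $i<j$. Start with $\Phi=f_j$ and repeat. Because $\partial_2$ kills $\kappa$, the mixed derivatives of $\Phi$ at $p$ are the $t$-derivatives of these series, so their orders also become arbitrarily large. By lemma \ref{basic} (ii) we reach an element $\varepsilon_j\in I_j$. Its initial form, for the filtration by the ideals $\kappa\otimes\ia_c(A)$, is
$$1\otimes\varphi_j-\sum_{i<j}\mu_{ji}\otimes\varphi_i\in\kappa\otimes H_{b_j}.$$

The initial forms of the elements $z^k\varepsilon_j$ are a basis of $\bigoplus_c\kappa\otimes H_c$. Since $z\in I_1$, we have $z^k\varepsilon_j\in I_{k+j}$. Lemma \ref{basic} (ii) also gives $\ia_c(A)\subset I_{n+1}$ for $c\gg0$. Therefore the $z^k\varepsilon_j$ with $k+j\leq n$ span $(\kappa\otimes A)/I_{n+1}$. There are $\binom{n+2}{2}$ of them, so they form a basis. Two facts follow:
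\begin{itemize}
\item[(a)] The initial ideal of $I_{n+1}$ is spanned by the initial forms of the $z^k\varepsilon_j$ with $k+j>n$.
\item[(b)] $(I_{n+1}:z^{n-a})=I_{a+1}$ for $0\leq a\leq n$.
\end{itemize}

\noindent\textit{Step II: }Let $a:=\dim H_{b-1}$, so that $b_a=b_{a+1}=b$. Suppose that $n\geq a$ and that $E$ does not appear. By lemma \ref{basic}, the ideal $I_{n+1}$ is defined over $\C$. By (b) so is $I_{a+1}$, and hence so is the image of its initial ideal in $\kappa\otimes(H_b/H_{b-1})$.

By (a), this image contains $1\otimes\varphi_{a+1}-\mu_{a+1,a}\otimes\varphi_a$ but not $1\otimes\varphi_a$. This forces $\mu_{a+1,a}\in\C$. Then (\ref{wronski}) says that the Wronskian of
$$\varphi_0,\ \ldots,\ \varphi_{a-1},\ \varphi_{a+1}-\mu_{a+1,a}\varphi_a$$
is zero. This is impossible, since these elements are linearly independent over $\C$.
\end{proof}

\subsection{Factorization through the minimal resolution}

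We use three facts about a resolution of a rational surface singularity \cite{Ar}, \cite[Theorem 12.1]{Li}. Every non-zero effective exceptional cycle has arithmetic genus at most zero. The maximal ideal defines the fundamental cycle. A divisor having degree zero on all exceptional curves is principal over the complete local ring. The singularity is called \textit{minimal} if its fundamental cycle on the minimal resolution is reduced.

\begin{pro}\label{rational}
Let $E$ be an exceptional curve of the minimal resolution $Y$ of a rational surface singularity $(X,x)$. Suppose that $v(z)=1$ for some $z\in\Oo_{X,x}$. Let $r$ be the absolute value of the determinant of the intersection matrix. Then $E$ appears on $\Nash_n(X)$ for all $n\geq r-1$.
\end{pro}
\begin{proof}
There is an integral exceptional cycle $D$ such that $D\cdot E=-r$ and $D\cdot E'=0$ for the other exceptional curves $E'$. Let $b>0$ be the coefficient of $E$ in $D$. By proposition \ref{jump}, it is enough to prove that $\dim H_b\geq r+1$ and $\dim H_{b-1}\leq r-1$. These spaces do not change on passing to the complete local ring.

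Choose curve germs $\Gamma_1,\ldots,\Gamma_r$ transversal to $E$ at general points. Then $D+\sum\Gamma_i$ is principal. Thus $H_b$ contains an element whose zeros, outside a fixed finite set, are $r$ prescribed general points of $E$. This gives $\dim H_b\geq r+1$.

Now let $f$ be a function with $v(f)=b-1$. Write its divisor as $D_f+\Gamma$, where $D_f$ is the exceptional part. Then $D-D_f=E+P-Q$, where $P$ and $Q$ are effective, have no common component and do not contain $E$. Put $G:=E+P$. For each component $E'$ of $P$,
$$G\cdot E'=\Gamma\cdot E'+Q\cdot E'\geq0.$$
Hence $G\cdot E\leq G^2$. Rationality gives $G^2+K_Y\cdot G\leq-2$, and $K_Y\cdot G\geq0$ because $Y$ is minimal. Therefore
$$\Gamma\cdot E=r+(D-D_f)\cdot E\leq r+G\cdot E\leq r-2.$$
So no non-zero element of $H_{b-1}$ vanishes at $r-1$ general points of $E$. This gives $\dim H_{b-1}\leq r-1$.
\end{proof}

\begin{teo}\label{minimal}
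Let $(X,x)$ be a minimal surface singularity and let $r$ be as above. For every $n\geq r-1$, the normalization of $\Nash_n(X)$ dominates the minimal resolution. In particular, this holds for every cyclic quotient singularity $\frac1r(1,a)$ with $\gcd(r,a)=1$.
\end{teo}
\begin{proof}
By proposition \ref{rational}, all exceptional curves of the minimal resolution $Y$ appear on the normalization $X'$ of $\Nash_n(X)$. If $X'\dashrightarrow Y$ were undefined at a point, Zariski's main theorem would give a curve of $Y$ centered at that point. Hence this map is a morphism.
\end{proof}

The $A_n$-singularity has $r=n+1$, so the theorem contains the main result of \cite{Ch}. We finish by combining our two theorems.

\begin{coro}
Let $X$ be a normal surface. Suppose that $X$ has a normal modification $X^*$ with only minimal singularities and whose exceptional curves are all irrational. Then three normalized higher Nash blowups of successively large orders give a surface that dominates the minimal resolution of $X$.
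\end{coro}
\begin{proof}
By corollary \ref{bounded} and Zariski's main theorem, the surface $X_2$ obtained after two steps dominates $X^*$. It therefore has rational singularities \cite[Proposition 1.2]{Li}. Let $E$ be an exceptional curve of the minimal resolution of $X$ that does not appear on $X_2$. Then $E$ is an exceptional curve of the minimal resolutions of both $X^*$ and $X_2$. The local ring of $X^*$ at the center of $E$ contains an element of valuation one, hence so does that of $X_2$. Now apply proposition \ref{rational} to $X_2$.
\end{proof}

The hypothesis holds, for instance, for every normal weighted homogeneous surface singularity whose central curve has positive genus, since extracting that curve leaves only cyclic quotient singularities.

\end{document}
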